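# A Connectivity Theorem for Automorphic Local Systems on Shimura Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Nori's connectivity theorem for Shimura varieties. The cohomology of an automorphic local system vanishes, after any smooth base change, in a range of degrees read off from its highest weight. For a very general abelian variety we deduce the vanishing of the higher Abel–Jacobi classes of primitive cycles below certain critical levels. At each critical level the whole cohomology group consists of Hodge classes, and the cycle map factors through algebraic equivalence.

## Introduction

Let $(G,X)$ be a Shimura datum whose irreducible rational representations define polarizable variations of Hodge structure, for instance one of Hodge type or of adjoint type. Let $S$ be a connected component of the Shimura variety at a neat level, and set $d=\dim S$. Let $\mu$ be the Hodge cocharacter, acting with weight $p$ on Hodge type $(p,q)$. Choose positive roots for which $\mu$ is dominant, with half sum $\rho$ and Weyl group $W$.

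Let $V$ be the irreducible complex representation of highest weight $\lambda$, and let $\lambda^*$ be the highest weight of its dual. We also write $V$ for the associated local system and its pull-backs. Set
$$e_k(\lambda)=\min\{\langle\lambda,\mu'\rangle \;:\; \mu'\in W\mu,\ \langle\rho,\mu-\mu'\rangle\le k\}.$$
A variation of Hodge structure has *level* $\le r$ if its Hodge types satisfy $|p-q|\le r$.

**Theorem 1.** *Let $T$ be a smooth complex variety, and $T\to S$ a morphism whose differential has cokernel of dimension $\le c$ at every point. Let $U$ be a polarizable variation of $\mathbf Z$-Hodge structure of level $\le r$ on $T$. Then*
$$H^k(T,V\otimes U)=0\qquad\text{if}\qquad k+r<e_{k+c}(\lambda)+e_{k+c}(\lambda^*).$$

The main case is $c=r=0$. Then $T$ may be any Zariski open subset of $S$, or any finite étale covering of one. For $\lambda=N\rho$ the range is $k<Nd/(2N+1)$.

Now let $S=\mathcal A_g$ be the moduli space of principally polarized abelian varieties with a level structure. Let $H$ be the first rational cohomology of the universal family, and $P^n\subset\bigwedge^nH$ the primitive part.

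**Theorem 2.** *Let $s\ge0$, $j\ge1$ and $n=s+2j\le g$. Set*
$$\sigma=j(g-n)+j(j+1)/2,$$
*and let $T\to\mathcal A_g$ be smooth.*

(i) *If $s<\sigma$, then $H^s(T,P^n)=0$.*

(ii) *If $s=\sigma$, then $H^s(T,P^n)$ is purely of type $(s+j,s+j)$. Moreover, the corresponding component of the cycle map of the geometric generic abelian variety vanishes on algebraically trivial cycles.*

In degree one, results of this kind concern normal functions. Nori observed that the primitive Abel–Jacobi map of a very general abelian variety of dimension at least four vanishes modulo torsion; see [9], and compare [12]. Keast and Kerr [9] used Kostant's theorem to classify the homogeneous variations over Hermitian domains that can carry normal functions. I recall that Cheng and Kerr extended this to higher normal functions.

In higher degree, much is known for $T=S$ from the cohomology of arithmetic groups (see for example [11]), and Fakhruddin [5] applied that theory to cycles. Those methods do not reach the ramified coverings over which a cycle on a very general fiber is defined. I know of no earlier statement for all degrees and arbitrary smooth base change.

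The proof combines known ingredients. The graded de Rham complex of $V$ is computed by Kostant's theorem [10], as in Zucker [15] and in [9]. The passage from a bound on the Hodge filtration to a vanishing theorem, using weights and complex conjugation, is Nori's [13], building on Green [6].

Section 1 proves Theorem 1. Section 2 treats abelian varieties. Section 3 shows that the bound is attained in each of the variables $k$, $r$ and $c$, in arbitrarily large dimension, and says what remains open.

## 1. Hodge Types of the Cohomology

**1.1. Mixed Hodge structures.** Let $M$ be a polarizable variation of $\mathbf Z$-Hodge structure of weight $m$ on a smooth variety $T$. Let $(\mathcal M,F)$ be its filtered flat bundle, and let $K$ be its holomorphic de Rham complex, filtered by
$$F^pK^a=\Omega_T^a\otimes F^{p-a}\mathcal M.$$
By Saito [14], $H^k(T,M_{\mathbf Q})$ has a functorial mixed Hodge structure with weights $\ge m+k$. Its Hodge filtration is induced by a filtered complex on a compactification of $T$, whose restriction to $T$ is $(K,F)$. Hence
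$$F^pH^k(T,M_{\mathbf C})\subset\operatorname{Im}\bigl(\mathbf H^k(T,F^pK)\to H^k(T,M_{\mathbf C})\bigr).\tag{1.1.1}$$

Each $\operatorname{Gr}_F^pK$ is a bounded complex of vector bundles with $\mathcal O_T$-linear differential. If all its fibers are exact in degree $a$, then so is the complex of sheaves. Indeed, over a local ring it is homotopy equivalent to a minimal complex, whose term of degree $a$ is then zero. Together with (1.1.1) this gives:

(1.1.2) *If the fibers of $\operatorname{Gr}_F^{p'}K$ are exact in degrees $\le k$ for all $p'\ge p$, then $F^pH^k(T,M_{\mathbf C})=0$.*

**1.2. Complex coefficients.** The representation $V$ is a summand of $V_0\otimes\mathbf C$ for an irreducible rational representation $V_0$, of weight $w$ say. The projector lies in $\operatorname{End}_G(V_0)\otimes\mathbf C$. It therefore acts on $H^k(T,V_0\otimes U)_{\mathbf C}$ as a linear combination of endomorphisms of mixed Hodge structure, and we may speak of the Hodge types occurring in $H^k(T,V\otimes U)$.

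The type $(p,q)$ occurs there if and only if $(q,p)$ occurs in $H^k(T,\overline V\otimes U)$. A polarization of $V_0$ pairs $V$ and $\overline V$ perfectly, by positivity of the Hodge form. Thus
$$\overline V\cong V^\vee(-w)\tag{1.2.1}$$
as filtered flat bundles.

**1.3. Koszul complexes.** Decompose $\mathfrak g=\mathfrak g^{-1}\oplus\mathfrak g^0\oplus\mathfrak g^1$ and $V=\bigoplus V^i$ under $\mu$. The abelian Lie algebra $\mathfrak n=\mathfrak g^{-1}$ is the tangent space of $S$, and the Higgs field of $V$ is the action of $\mathfrak n$; see [15].

For a subspace $\mathfrak a\subset\mathfrak n$, the cohomology $H^a(\mathfrak a,V)$ is the direct sum of the parts $H^a(\mathfrak a,V)_i$ represented in $\operatorname{Hom}(\bigwedge^a\mathfrak a,V^i)$.

**1.4. Lemma.** *If $\mathfrak a$ has codimension $\le c$ in $\mathfrak n$ and $H^a(\mathfrak a,V)_i\ne0$, then $i\le-e_{a+c}(\lambda^*)$.*

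*Proof.* Assume first $\mathfrak a=\mathfrak n$. We apply Kostant's theorem [10] to the opposite Borel subalgebra, for which the highest weight of $V$ is $-\lambda^*$. It says that $H^a(\mathfrak n,V)$ is the sum of the irreducible $\mathfrak g^0$-modules with lowest weights
$$\rho-v(\lambda^*+\rho).$$
Here $v$ runs over the elements of length $a$ that are minimal in their cosets $W_\mu v$, where $W_\mu$ is the stabilizer of $\mu$.

For such $v$, the weight $\rho-v\rho$ is a sum of $a$ roots of $\mathfrak g^1$. So $\mu'=v^{-1}\mu$ satisfies $\langle\rho,\mu-\mu'\rangle=a$, and $\mu$ acts on the corresponding module with weight $a-\langle\lambda^*,\mu'\rangle$. On $\operatorname{Hom}(\bigwedge^a\mathfrak n,V^i)$ it acts with weight $a+i$. Hence
$$i=-\langle\lambda^*,\mu'\rangle\le-e_a(\lambda^*).$$

Now let $\mathfrak a\ne\mathfrak n$, and take $\mathfrak b=\mathfrak a\oplus\mathbf C\xi\subset\mathfrak n$. Restriction of cochains from $\mathfrak b$ to $\mathfrak a$ is surjective, and its kernel is the complex of $\mathfrak a$ shifted by one. We get an exact sequence
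$$H^a(\mathfrak a,V)_{i+1}\xrightarrow{\ \xi\ }H^a(\mathfrak a,V)_i\longrightarrow H^{a+1}(\mathfrak b,V)_i.$$
If $i$ is the largest index for which the middle term is nonzero, then the left term vanishes, so the right term is nonzero. The lemma follows by induction on the codimension, since $e_k$ is non-increasing in $k$. ∎

**1.5. Proposition.** *Under the hypotheses of Theorem 1, let $u$ be the weight of $U$. Every Hodge type $(p,q)$ occurring in $H^k(T,V\otimes U)$ satisfies*
$$p\le k-e_{k+c}(\lambda^*)+\frac{u+r}2,\qquad q\le k+w-e_{k+c}(\lambda)+\frac{u+r}2.$$

*Proof.* Let $t\in T$, and let $E$ be the tangent space at $t$. The fiber at $t$ of the graded de Rham complex of $V\otimes U$ is
$$\operatorname{Hom}\bigl(\textstyle\bigwedge^\bullet E,\ V\otimes\operatorname{Gr}_FU_t\bigr),$$
with differential the sum of the two Higgs fields. Its summand $\operatorname{Hom}(\bigwedge^aE,V^i\otimes\operatorname{Gr}_F^bU_t)$ belongs to $\operatorname{Gr}_F^{a+i+b}$.

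The Higgs field of $U$ lowers $b$. Filter by $b$, and write $E=\mathfrak a\oplus E'$, where $E'$ is the kernel of $E\to\mathfrak n$. The graded pieces are
$$\operatorname{Hom}(\textstyle\bigwedge^\bullet\mathfrak a,V)\otimes\bigwedge^\bullet E'^\vee\otimes\operatorname{Gr}_F^bU_t,$$
with differential acting on the first factor only.

By (1.4), their cohomology in degrees $a\le k$ has $i\le-e_{k+c}(\lambda^*)$. We also have $b\le(u+r)/2$. The first inequality now follows from (1.1.2), whose proof applies to the summand $V\otimes U$. The second is the first one for $\overline V$, by (1.2.1). ∎

**1.6. Proof of Theorem 1.** Suppose the group is nonzero, and let $(p,q)$ be a Hodge type occurring in it. By (1.1) and (1.5),
$$w+u+k\le p+q\le 2k+w+u+r-e_{k+c}(\lambda)-e_{k+c}(\lambda^*).$$
Hence $k+r\ge e_{k+c}(\lambda)+e_{k+c}(\lambda^*)$. ∎

**1.7. Examples.** The sum $e_k(\lambda)+e_k(\lambda^*)$ depends only on the restriction of $V$ to the derived group, since the central contributions cancel. We take $c=0$.

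(i) Let $\lambda=N\rho$. Since $\langle\rho,\mu\rangle=d/2$, the sum is at least $N(d-2k)$. So the cohomology vanishes for $(2N+1)k+r<Nd$.

(ii) Let $G=SO(2,d)$ and $\lambda=(\lambda_1,\lambda_2,\dots)$. Here $\mu=\varepsilon_1$ has conjugates $\pm\varepsilon_i$, with $\langle\rho,\varepsilon_1-\varepsilon_i\rangle=i-1$ and $\langle\rho,\varepsilon_1+\varepsilon_i\rangle\ge d/2$. So the cohomology vanishes if $k<d/2$ and $k+r<2\lambda_{k+1}$.

(iii) Let the derived group be $SU(n,n)$, and let $V$ be the $n$-th exterior power of the standard representation. This is the variation of Calabi–Yau type attached to abelian $2n$-folds of Weil type. Here $\mu=(1^n,0^n)$. Moving $i$ of the entries $1$ into the second half costs at least $i^2$ in $\langle\rho,\mu-\mu'\rangle$. So the cohomology vanishes if $k+r+2\lfloor\sqrt k\rfloor<n$. For $k=1$ and $r=0$ this is the bound $n>3$ of [9].

## 2. Cycles on Very General Abelian Varieties

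**2.1. The Siegel case.** Let $S=\mathcal A_g$, and let $V_\lambda\subset H^{\otimes|\lambda|}$ correspond to a partition $\lambda=(\lambda_1,\dots,\lambda_g)$. The conjugates $\mu_I$ of $\mu$ are indexed by the subsets $I\subset\{1,\dots,g\}$ of coordinates whose signs are changed. We have
$$\langle\rho,\mu-\mu_I\rangle=\sum_{i\in I}(g+1-i).$$
Set
$$m_k(\lambda)=\max\Bigl\{\sum_{i\in I}\lambda_i\;:\;\sum_{i\in I}(g+1-i)\le k\Bigr\}.$$
Then $e_k(\lambda)=|\lambda|-m_k(\lambda)$ and $e_k(\lambda^*)=-m_k(\lambda)$. Theorem 1 becomes
$$H^k(T,V_\lambda\otimes U)=0\qquad\text{if}\qquad k+r+2m_{k+c}(\lambda)<|\lambda|.\tag{2.1.1}$$
If $\lambda$ has $\ell$ nonzero parts and $k+c+\ell\le g$, the condition is simply $k+r<|\lambda|$.

For $P^n$ we have $\lambda=(1^n)$. The cheapest subset meeting $\{1,\dots,n\}$ in $j$ elements is $\{n-j+1,\dots,n\}$. Hence, for $j\le n$,
$$m_k(1^n)\ge j\iff k\ge j(g-n)+j(j+1)/2.\tag{2.1.2}$$

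**2.2. The cycle map.** Let $L$ be an algebraically closed extension of $\mathbf C(\mathcal A_g)$, and let $A/L$ be the geometric generic abelian variety. As an abstract scheme, a very general complex principally polarized abelian variety is of this form. For a local system $V$ on $\mathcal A_g$ set
$$\mathcal H^s(V)=\varinjlim H^s(T,V),$$
where $T$ runs over the spectra of the finitely generated $\mathbf C$-subalgebras of $L$ that are smooth over $\mathcal A_g$. Chow groups have rational coefficients.

Every cycle on $A$ extends to the abelian scheme $A_T$ for some $T$. The eigenspaces of multiplication by $2$ give
$$H^{2p}(A_T,\mathbf Q)=\bigoplus_sH^s(T,\textstyle\bigwedge^{2p-s}H).$$
Let $CH^p_{(s)}(A)$ be the subspace on which $[N]^*=N^{2p-s}$ for all $N$. Taking cycle classes defines
$$\operatorname{cl}:CH^p_{(s)}(A)\to\mathcal H^s(\textstyle\bigwedge^{2p-s}H).$$
For $s=1$ this is the cohomology class of the normal function of the cycle.

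We use the following results of Beauville [1], [2], [3]. Here $\theta$ is the symmetric class of the polarization.

(a) $CH^p(A)$ is the sum of the $CH^p_{(s)}(A)$ with $s\le p$. The subspace $CH^p_{(p)}(A)$ is spanned by products of $p$ elements of $\operatorname{Pic}^0(A)$.

(b) Call $z\in CH^p_{(s)}(A)$ *primitive* if $n=2p-s\le g$ and $\theta^{g-n+1}z=0$. Every element of $CH^p_{(s)}(A)$ is a sum of elements $\theta^iz_i$ with $z_i\in CH^{p-i}_{(s)}(A)$ primitive.

The class of a primitive cycle lies in $\mathcal H^s(P^n)$, and $n=s+2j$ with $j=p-s\ge0$.

**2.3. Proof of Theorem 2.** If $k<\sigma$, then $m_k(1^n)\le j-1$ by (2.1.2). So (2.1.1) gives
$$H^k(T,P^n\otimes U)=0\qquad\text{if}\qquad k<\sigma\ \text{ and }\ k+r\le s+1.\tag{2.3.1}$$
Taking $k=s$ and $U=\mathbf Z$ proves (i).

Assume $s=\sigma$. Then $m_s(1^n)=j$, so by (1.5) the Hodge types of $H^s(T,P^n)$ satisfy $p,q\le s+j$. Since $p+q\ge n+s=2(s+j)$, only the type $(s+j,s+j)$ occurs.

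Algebraically trivial cycles of codimension $s+j$ are spanned by differences $Z_a-Z_b$. Here $Z$ is a cycle on $D\times A$, the curve $D/L$ is smooth, projective and connected, and $a,b\in D(L)$. Extend $D$ to a smooth projective family $f:D_T\to T$ with sections $a,b$, and extend $Z$ as well. The class of $Z$ has a component $\gamma\in H^s(D_T,P^n)$. We must show that $a^*\gamma=b^*\gamma$.

By (2.3.1),
$$H^{s-1}(T,P^n\otimes R^1f_*\mathbf Z)=0,\qquad H^{s-2}(T,P^n\otimes R^2f_*\mathbf Z)=0.$$
The Leray spectral sequence shows that $\gamma=f^*\gamma_0$ for some $\gamma_0\in H^s(T,P^n)$. Hence $a^*\gamma=\gamma_0=b^*\gamma$. ∎

**2.4. Corollary.** *Let $0\le s\le p$, and assume $2s<g-1$ or $2p\le g$. Then $\operatorname{cl}(CH^p_{(s)}(A))$ is spanned by the classes of the cycles $\theta^{p-s}D_1\cdots D_s$ with $D_i\in\operatorname{Pic}^0(A)$.*

*Proof.* By (2.2)(a) and (b), it is enough to show that primitive cycles in $CH^{s+j}_{(s)}(A)$ have zero class when $j\ge1$ and $s+j\le p$. If one of them has nonzero class, then $s\ge\sigma$ by Theorem 2. Since $j(j+1)/2\ge2j-1$, we get
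$$s\ge(g-n)+2j-1=g-s-1.$$
Thus $2s\ge g-1$ and $2p\ge2s+2>g$, contrary to the hypothesis. ∎

**2.5. Corollary.** *Assume $s=\sigma$. If the Hodge conjecture holds, then the rational Griffiths group of $A$ in codimension $s+j$ surjects onto $\mathcal H^s(P^n)$.*

*Proof.* Put $p=s+j$. By Theorem 2, every element of $H^s(T,P^n)$ is a Hodge class in $W_{2p}H^{2p}(A_T,\mathbf Q)$. The cohomology of a smooth projective compactification surjects onto this group. By semisimplicity the element lifts to a Hodge class there, so it is algebraic under the hypothesis. The resulting cycle is homologically trivial on the fibers because $s>0$. The cycle map factors through algebraic equivalence by Theorem 2(ii). ∎

## 3. Cases of Equality

**3.1. The degree.** Let $Y$ be a modular curve, and let $S=Y^d$ with $d$ even. Let $V$ be the external product of $d$ copies of $\operatorname{Sym}^NH$, where $N\ge d/4$. By (1.7)(i), $H^k(T,V)=0$ for all $k<d/2$ and all smooth $T\to S$. We show that this fails for $k=d/2$.

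First let $d=2$. Take $m$ distinct Hecke curves in $Y^2$. Let $Z$ be their union and $Z^\circ$ its smooth locus. The local system $V$ has a nonzero section on each component of $Z^\circ$, given by the isogeny. Removing finitely many points from $Y^2$ does not change $H^2$, so there is an exact sequence
$$H^1(Y^2\setminus Z,V)\to H^0(Z^\circ,V)\to H^2(Y^2,V).$$
The first group is therefore nonzero once $m>\dim H^2(Y^2,V)$. For general even $d$, take $T=(Y^2\setminus Z)^{d/2}$ and apply the Künneth formula.

On $S$ itself, a local system of regular highest weight has no cohomology in degrees below $d$, by Li and Schwermer [11]. So a base change can cost half of that range.

**3.2. The codimension.** Let $S=\mathcal A_g$ with $g\ge2$. By (2.1.1), $H^0(T,P^2)=0$ if $c\le g-2$. For $T=\mathcal A_1\times\mathcal A_{g-1}$ we have $c=g-1$, and a combination of the two polarizations is a nonzero section of $P^2$.

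**3.3. The level.** Let $g\ge3$. By (2.1.1), $H^1(T,P^g\otimes U)=0$ for every smooth $T\to\mathcal A_g$ and every $U$ of level $\le g-4$.

Choose the level structure so that the universal family $\pi:\mathcal X\to\mathcal A_g$ has a theta divisor $\Theta$. Let $T_g$ be the dense open subset over which $\Theta$ is smooth. Over $T_g$ we have the primal cohomology (compare [8])
$$K_g=\ker\bigl(H^{g-1}(\Theta_t,\mathbf Q)\to H^{g+1}(\mathcal X_t,\mathbf Q)\bigr).$$
It is the orthogonal complement of $H^{g-1}(\mathcal X_t,\mathbf Q)$, and the intersection form on it is nondegenerate. Since $h^{g-1,0}(\Theta_t)=g=h^{g-1,0}(\mathcal X_t)$, it has level $\le g-3$.

**3.4. Proposition.** *For every $g\ge3$ we have $H^1(T_g,P^g\otimes K_g)\ne0$.*

*Proof.* Let $\mathcal F_g$ be the sheaf $R^g(\pi|_{\mathcal X\setminus\Theta})_!\mathbf Q$ on $\mathcal A_g$. By the Lefschetz theorems there is an exact sequence of local systems on $T_g$,
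$$0\to K_g\to\mathcal F_g\to P^g\to0.\tag{3.4.1}$$
As $P^g$ is self-dual, it suffices to show that its extension class $\epsilon_g$ is nonzero.

Let $g=3$. The theta divisor of the Jacobian of a non-hyperelliptic curve $C$ contains a translate of $C$ and a translate of $-C$. Their difference is the Ceresa cycle [4], and its class in $\Theta_t$ lies in $K_3$. Pulling back the dual of (3.4.1) along this class gives the extension that defines the primitive Ceresa normal function. By Hain [7], the class of that extension is a nonzero multiple of the Johnson class. It remains nonzero on finite coverings and on Zariski open subsets. Hence $\epsilon_3\ne0$.

Let $g>3$. Fix elliptic curves $E_1,\dots,E_{g-3}$ with level structure. Taking the product with them identifies $T_3$ with a locally closed submanifold $Z$ of $\mathcal A_g$. Set $M=\bigotimes H^1(E_i,\mathbf Q)$.

Let $\Theta^\circ\subset\Theta$ be the locus where $\Theta\to\mathcal A_g$ is smooth, and set $\mathcal G=R^{g-1}(\pi|_{\Theta^\circ})_!\mathbf Q$. On all of $\mathcal A_g$ we have a connecting morphism, a Gysin morphism and an intersection pairing:
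$$\partial:\mathcal G\to\mathcal F_g,\qquad \mathcal G\to R^{g+1}\pi_*\mathbf Q,\qquad \mathcal G\otimes\mathcal G\to\mathbf Q.$$

Consider a point of $Z$ corresponding to a threefold $(A',\Theta')$, and let $E_i^\circ$ be the complement of the theta divisor of $E_i$. The complement of $\Theta$ in the fiber is $(A'\setminus\Theta')\times\prod E_i^\circ$. Also, $\Theta'\times\prod E_i^\circ$ is a connected component of the fiber of $\Theta^\circ$. The Künneth formula gives
$$\mathcal F_g|_Z=\mathcal F_3\otimes M,\qquad K_3\otimes M\subset\mathcal G|_Z,\qquad P^3\otimes M\subset P^g|_Z.$$
On $K_3\otimes M$ the Gysin morphism vanishes, the pairing is nondegenerate, and $\partial$ is the inclusion of (3.4.1) up to sign.

A section of a sheaf over $Z$ extends to a neighborhood of $Z$, and two extensions agree on a smaller neighborhood. So these maps, and the identities between them, extend to a tubular neighborhood $q:B\to Z$, with their sources replaced by the pull-backs under $q$. Over $B\cap T_g$ we obtain a morphism of extensions
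$$\begin{array}{ccccccccc}
0&\to&q^*K_3\otimes M&\to&q^*\mathcal F_3\otimes M&\to&q^*P^3\otimes M&\to&0\\
&&\downarrow{\scriptstyle\alpha}&&\downarrow&&\downarrow\\
0&\to&K_g&\to&\mathcal F_g&\to&P^g&\to&0.
\end{array}$$
The map $\alpha$ preserves the intersection forms, so orthogonal projection gives it a left inverse.

If $\epsilon_g=0$, it follows that the upper row splits over $B\cap T_g$. This set is the complement of a proper analytic subset of $B$, so its fundamental group surjects onto $\pi_1(B)=\pi_1(Z)$. The upper row therefore splits over $Z$. There it is a direct sum of copies of $\epsilon_3$, which is a contradiction. ∎

**3.5. Remarks.** (i) The hypothesis on the differential is needed at every point. If $d\ge2$ and $T$ is the blow-up of $S$ at a point, then $H^2(T,V)\ne0$ for every $V$.

(ii) The examples above do not show that Theorem 1 is optimal for every pair $(\lambda,k)$, and I do not claim this.

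(iii) The critical case $s=\sigma$ of Theorem 2 occurs exactly when
$$g=(j+1)a+j(j+5)/2,\qquad s=ja+j(j+1)/2$$
for an integer $a\ge0$. The first two instances are $(g,s)=(3,1)$ and $(5,2)$. These are where Nori [12] and Fakhruddin [5] found Griffiths groups of infinite rank. For the critical cases with $g\ge7$, I do not know whether $\mathcal H^s(P^n)$ is nonzero. By (2.5), a nonzero topological class would give either a nonzero element of the Griffiths group of a very general abelian variety or a counterexample to the Hodge conjecture.

(iv) Corollary 2.4 concerns cycle classes. To deduce the same statement in the Chow group, one needs the injectivity of $\operatorname{cl}$. This is predicted by the conjectures of Bloch and Beilinson, and is not proved here.

## References

[1] A. Beauville, Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une variété abélienne, Lect. Notes in Math. 1016, Springer, 1983, pp. 238–260.

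[2] A. Beauville, Sur l'anneau de Chow d'une variété abélienne, Math. Ann. 273 (1986), 647–651.

[3] A. Beauville, The action of $SL_2$ on abelian varieties, J. Ramanujan Math. Soc. 25 (2010), 253–263.

[4] G. Ceresa, $C$ is not algebraically equivalent to $C^-$ in its Jacobian, Ann. Math. 117 (1983), 285–291.

[5] N. Fakhruddin, Algebraic cycles on generic abelian varieties, Compositio Math. 100 (1996), 101–119.

[6] M. Green, Griffiths' infinitesimal invariant and the Abel–Jacobi map, J. Differential Geom. 29 (1989), 545–555.

[7] R. Hain, Torelli groups and geometry of moduli spaces of curves, in Current Topics in Complex Algebraic Geometry, MSRI Publ. 28, 1995, pp. 97–143.

[8] E. Izadi and D. van Straten, The intermediate Jacobians of the theta divisors of four-dimensional principally polarized abelian varieties, J. Algebraic Geom. 4 (1995), 557–590.

[9] R. Keast and M. Kerr, Normal functions over locally symmetric varieties, SIGMA 14 (2018), 116.

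[10] B. Kostant, Lie algebra cohomology and the generalized Borel–Weil theorem, Ann. Math. 74 (1961), 329–387.

[11] J.-S. Li and J. Schwermer, On the Eisenstein cohomology of arithmetic groups, Duke Math. J. 123 (2004), 141–169.

[12] M. Nori, Cycles on the generic abelian threefold, Proc. Indian Acad. Sci. Math. Sci. 99 (1989), 191–196.

[13] M. Nori, Algebraic cycles and Hodge theoretic connectivity, Invent. Math. 111 (1993), 349–373.

[14] M. Saito, Mixed Hodge modules, Publ. RIMS, Kyoto Univ. 26 (1990), 221–333.

[15] S. Zucker, Locally homogeneous variations of Hodge structure, Enseign. Math. 27 (1981), 243–276.
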